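\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\lxr}{\langle\xi\rangle}
\newcommand{\lDr}{\langle D_x\rangle}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title[A multiplier for weakly hyperbolic systems]
{An explicit multiplier for weakly\\ hyperbolic systems of the first order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35L80; Secondary: 35L45, 35S10}
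\keywords{Weakly hyperbolic systems, energy method, Sobolev spaces of
variable order, loss of regularity}

\begin{document}

\begin{abstract}
Dreher and Witt proved well-posedness, with a space-dependent bound on the
loss of regularity, for first-order pseudodifferential systems whose principal
part vanishes like a power of $t$. We give a short proof of their theorem in
its full strength. A single matrix symbol, given by a closed formula,
satisfies a pointwise Lyapunov inequality, and the sharp G\aa rding inequality
turns this into the energy estimate. Neither the symmetrizer nor the weight
has to be invertible as an operator.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is concerned with the Cauchy problem
\begin{equation}\label{CP}
\left\{\quad
\begin{aligned}
 D_tU&=A(t,x,D_x)U+F \quad\text{on }(0,T)\times\R^n,\\
 U(0,\cdot)&=U_0,
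\end{aligned}\right.
\end{equation}
for an $N\times N$ pseudodifferential system whose principal part vanishes
like $\lambda(t)=t^l$ at $t=0$. Here $l\ge1$ is an integer and
$D_t=-i\partial_t$. \textsc{Dreher--Witt}~\cite{DW} showed that \eqref{CP} is
well posed in suitable Sobolev spaces, and they bounded the loss of regularity
at each point $x$ by means of a matrix inequality. Our purpose is to give a
short proof of that theorem.

The loss is decided by the lower-order terms. In the classical example of
\textsc{Qi}~\cite{Qi}, the solution of
\[
 u_{tt}-t^2u_{xx}=(4k+1)u_x,\qquad u(0,\cdot)=\varphi,\quad u_t(0,\cdot)=0,
\]
has $k\in\N=\{0,1,\dots\}$ fewer derivatives than $\varphi$. See
\textsc{Taniguchi--Tozaki}~\cite{TT} for real $k$, \textsc{Dreher}~\cite{Dr}
for variable $k$, and \textsc{Yagdjian}~\cite{Ya} for the general theory.

The mechanism can be seen in a scalar equation. Put
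\[
 \beta=\frac1{l+1},\qquad \rho=t+\lxr^{-\beta},\qquad
 G=\rho^l\lxr,\qquad \theta=\frac{\lxr^{-\beta}}{\rho}=1-\frac t\rho,
\]
where $\lxr=(1+|\xi|^2)^{1/2}$. If $\delta$ is a constant and
$\partial_t\hat U=l\delta\rho^{-1}\hat U$, then $\rho^{-l\delta}\hat U$ is
conserved. The factor $\rho^{-l\delta}$ equals $\lxr^{\beta l\delta}$ at
$t=0$ and is comparable to $1$ at any fixed $t>0$. Thus $\beta l\delta$
derivatives are lost.

We now recall the setting of \cite{DW}, where $l,\beta$ are called
$l_*,\beta_*$. Let $\cB^\infty$ denote the real functions on $\R^n$ that are
bounded together with all derivatives. Let $S^{(0)}$ denote the smooth matrix
functions on $\R^n\times(\R^n\setminus0)$ that are homogeneous of degree $0$
in $\xi$ and are bounded together with all derivatives on $|\xi|=1$. The class
$S^{\mu,\eta;\lambda}$ consists of the smooth matrix functions on
$[0,T]\times\R^{2n}$ with
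\[
 |\partial_t^j\partial_x^\alpha\partial_\xi^\gamma a|
 \le C_{j\alpha\gamma}\,G^\mu\rho^{\mu-\eta-j}\lxr^{-|\gamma|}.
\]
(In \cite{DW}, the comparable function $t^l\lxr+\lxr^\beta$ stands in place of
$G$.) Fix a smooth $\chi\colon[0,\infty)\to[0,1]$ with $\chi=0$ on $[0,1/2]$
and $\chi=1$ on $[1,\infty)$, and set $\chi^+=\chi(\beta t^{l+1}\lxr)$. The
symbol in \eqref{CP} is
\begin{equation}\label{A}
 A=\chi^+\bigl(t^l|\xi|A_0-ilt^{-1}A_1\bigr)+A_2,
\end{equation}
with $A_0,A_1\in C^\infty([0,T];S^{(0)})$ and
$A_2\in S^{-1,1;\lambda}+S^{0,0;\lambda}$. As usual, the homogeneous terms are
cut off inside the ball $|\xi|<1$ if this is needed to make $A$ smooth.

The solution spaces $H^{s,\delta;\lambda}$ are defined in
Section~\ref{spaces}. For $s\in\N$, their norm measures $\partial_t^jU$,
$0\le j\le s$, in $L^2$ with the weight $w_sG^{-j}$, where
\[
 w_s=\lxr^s\rho^{-l\delta(x)}.
\]
We write $\Re X=(X+X^*)/2$ for matrices and identify scalars with multiples of
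the unit matrix. The statement to be proved is \cite[Theorem~1.1]{DW}:

\begin{theorem}[Dreher--Witt]\label{main}
Let $A$ be as in \eqref{A}. Suppose that $M_0\in C^\infty([0,T];S^{(0)})$,
that $\inf|\det M_0|>0$, and that $M_0A_0M_0^{-1}$ is Hermitian everywhere.

\textup{(a)} There exists $\delta\in\cB^\infty$ with the following property.
For every $s\ge0$, $U_0\in H^{s+\beta l\delta(x)}(\R^n)$, and
$F\in H^{s,\delta;\lambda}$, problem \eqref{CP} has exactly one solution
$U\in H^{s,\delta;\lambda}$, and
\begin{equation}\label{EE}
 \|U\|_{H^{s,\delta;\lambda}}\le
 C\bigl(\|U_0\|_{H^{s+\beta l\delta(x)}}+\|F\|_{H^{s,\delta;\lambda}}\bigr)
\end{equation}
with $C$ independent of $U_0$ and $F$. Thus at most $\beta l\delta(x)$
derivatives are lost, whatever the value of $s$.

\textup{(b)} A function $\delta\in\cB^\infty$ has this property whenever, for
some $M_1\in S^{(0)}$,
\begin{equation}\label{hyp}
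 \Re\bigl(M_0A_1M_0^{-1}+[M_1M_0^{-1},M_0A_0M_0^{-1}]\bigr)(0,x,\xi)
 \le\delta(x),\qquad x\in\R^n,\ \xi\ne0.
\end{equation}
\end{theorem}

\begin{remark}\label{rem}
(a) Condition \eqref{hyp} holds for $M_1=0$ and a large constant $\delta$.
So only part (b) needs proof.

(b) By a solution we mean a distributional solution in
$L^2((0,T);H^{-r})$ for some $r$. By the equation it lies in
$H^1((0,T);H^{-r'})$ for some $r'$, so $U(0)$ is defined. We prove uniqueness
in this larger class.
\end{remark}

The proof rests on the multiplier
\begin{equation}\label{W}
 W=w_s\exp\bigl(\kappa\theta-il\theta^{l+1}M_1M_0^{-1}\bigr)M_0,
\end{equation}
where $\kappa$ is a large constant. A Taylor expansion of the exponential
shows that
\[
 \Re\bigl((\partial_tW+iWA)W^{-1}\bigr)\le C.
\]
This is the energy estimate for the ordinary differential equation obtained by
freezing $(x,\xi)$. To pass to operators, we let every $x$-derivative of a
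symbol cost a factor $\rho^{-l}$. This absorbs the logarithms caused by
$\delta(x)$, and composition still gains the factor $1/G$. Since $A$ has size
$G$, all composition errors are controlled by the energy.

The proof in \cite{DW} transforms the system by invertible operators. It
develops a calculus with two principal symbols and another one with
logarithmic losses. It constructs an invertible symmetrizer by means of
Grubb's parameter-dependent calculus and an index argument in the
$SG$-calculus, and it inverts an operator of variable order. It also doubles
the system for each derivative and draws on the theory of edge Sobolev spaces
from \cite{DW02}. None of these steps is needed here. The theorem is surveyed
in \cite{DWs}, where it is shown to be sharp in many examples; we know of no
later simplification of its proof.

Several ideas are taken from \cite{DW}: the weight of variable order, the
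correction of the symmetrizer by $M_1$, and the absorption of a
time-integrable error by a bounded exponential. Energies built from a
symmetrizer and a weak norm are classical, see \textsc{Taylor}~\cite{Ta}.
Frequency-dependent weights have been applied to degenerate equations by many
authors, among them \textsc{Colombini--Ishida--Orr\`u}~\cite{CIO},
\textsc{Ascanelli--Cicognani}~\cite{AC},
\textsc{Cicognani--Del Santo--Reissig}~\cite{CDR}, and
\textsc{Nishitani}~\cite{Ni}. In Gevrey classes,
\textsc{Colombini--Nishitani--Rauch}~\cite{CNR} combine a Lyapunov function
with the sharp G\aa rding inequality and spectral truncation. Our symbol
classes are of the type introduced by \textsc{Beals--Fefferman}~\cite{BF}.
What we add is formula \eqref{W} and the observation that one coarse calculus
suffices to keep the exact bound \eqref{hyp}.

Sections~\ref{symbols} and~\ref{spaces} contain three lemmas on symbols and
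norms. Theorem~\ref{main} is proved in Section~\ref{proof}, and
Section~\ref{appl} records a by-product. The textbook results that we use are
stated in the appendix. No result of \cite{DW02,DW,DWs} enters the proof.

\section{Symbol classes}\label{symbols}

\subsection{The weight functions}

The definitions give
\begin{equation}\label{elem}
 \frac1{T+1}\le\frac1\rho\le\lxr^\beta\le G\le C\lxr,\qquad
 \theta^{l+1}=\frac1{\rho G},\qquad \partial_t\theta=-\frac\theta\rho.
\end{equation}
Moreover,
$|\partial_t^j\partial_\xi^\gamma\rho|\le C\rho^{1-j}\lxr^{-|\gamma|}$. Hence
$f(\theta)\in S^{0,0;\lambda}$ for every $f\in C^\infty([0,1])$.

Since $t^{l+1}\lxr=(1/\theta-1)^{l+1}$, we have $\chi^+=\psi(\theta)$, where
$\psi\in C^\infty([0,1])$ equals $1$ near $0$ and vanishes near $1$.
Therefore, for every integer $k$,
\begin{equation}\label{cut}
 \chi^+t^k=\rho^k\psi_k(\theta),\qquad
 \psi_k(\theta):=(1-\theta)^k\psi(\theta)\in C^\infty([0,1]),\quad
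 \psi_k(0)=1.
\end{equation}
In particular, $A\in S^{1,1;\lambda}$.

\subsection{The classes $S(m)$}

\begin{definition}
A \emph{weight} is a function $m=\lxr^p\rho^{\sigma(x)}$ with $p\in\R$ and
$\sigma\in\cB^\infty$. The class $S(m)$ consists of the families
$a(t,\cdot,\cdot)$, $0\le t\le T$, of smooth matrix functions such that
\begin{equation}\label{Sm}
 |\partial_x^\alpha\partial_\xi^\gamma a|\le
 C_{\alpha\gamma}\,m\,\rho^{-l|\alpha|}\lxr^{-|\gamma|}
 \quad\text{on }[0,T]\times\R^{2n}.
\end{equation}
We call $a\in S(m)$ \emph{elliptic} if $|a^{-1}|\le C/m$ for $|\xi|\ge1$.
\end{definition}

Both $G$ and $w_s$ are weights. Every weight $m$ lies in $S(m)$, because
$|\log\rho|\le C\rho^{-l}$. A symbol in $S(m)$ that vanishes for large $|\xi|$
lies in every $S(m')$. By \eqref{elem},
\begin{equation}\label{At}
 \partial_t^jA\in S(G^{j+1}),\qquad j\in\N.
\end{equation}

If $m\le C\lxr^p$, then $a\in S(m)$ is a bounded family in the standard class
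$S^p_{1,1-\beta}$, as $\rho^{-l}\le\lxr^{1-\beta}$. Thus $\Op(a)=a(t,x,D_x)$
acts on $H^{-\infty}=\bigcup_rH^{-r}$, and the operators in $\Op S(1)$ are
bounded on $L^2$, by (P1) in the appendix. All assertions in this section and
the next are uniform in $t$ and on bounded sets of symbols.

\begin{lemma}\label{comp}
If $a\in S(m)$ and $b\in S(m')$, then
\[
 \Op(a)\Op(b)-\Op(ab)\in\Op S(mm'/G).
\]
\end{lemma}

\begin{proof}
Choose $p$ with $C^{-1}\lxr^{-p}\le m,m'\le C\lxr^p$. By (P2), for every
$K\ge1$ the symbol of the difference equals
\[
 \sum_{0<|\gamma|<K}\frac1{\gamma!}\,\partial_\xi^\gamma a\,D_x^\gamma b+r_K,
 \qquad r_K\text{ bounded in }S^{2p-\beta K}_{1,1-\beta}.
\]
The term with index $\gamma$ lies in $S(mm'G^{-|\gamma|})\subset S(mm'/G)$.
The remainder satisfies the estimates \eqref{Sm} for the weight $mm'/G$ and a
given $\alpha$ as soon as $\beta K\ge4p+1+|\alpha|$. Since $K$ is arbitrary,
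the lemma follows.
\end{proof}

\begin{lemma}\label{param}
Let $a\in S(m)$ be elliptic and $p\in\R$. Then $1=Q\Op(a)+R$ with
$Q\in\Op S(1/m)$ and $R\in\Op S(\lxr^{-p})$.
\end{lemma}

\begin{proof}
We have $a'=\chi(|\xi|/2)a^{-1}\in S(1/m)$, and
$R_1=1-\Op(a')\Op(a)\in\Op S(1/G)$ by Lemma~\ref{comp}. Take
$Q=\sum_{k<K}R_1^k\Op(a')$ and $R=R_1^K$, where $\beta K\ge p$.
\end{proof}

\section{Function spaces}\label{spaces}

Fix $\delta\in\cB^\infty$ and put $d=\sup|\delta|$, so that
\begin{equation}\label{ws}
 C^{-1}\lxr^{s-d}\le w_s\le C\lxr^{s+d}.
\end{equation}
The spaces of \cite{DW} are built from the symbols
\[
 g=(1-\chi^+)\lxr^\beta+\chi^+t^l\lxr,\qquad
 h=(1-\chi^+)\lxr^\beta+\chi^+t^{-1}.
\]

\begin{definition}\label{def}
For $s\in\N$, let $H^{s,\delta;\lambda}$ be the space of
$u\in H^s((0,T);H^{-d})$ with
\[
 \Op\bigl(g^{s-j}h^{(s+\delta)l}\bigr)D_t^ju\in L^2((0,T)\times\R^n),
 \qquad 0\le j\le s.
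\]
For $s\ge0$, let $H^{s+\beta l\delta(x)}$ be the space of $u\in H^{-d}$ with
$\Op(\lxr^{s+\beta l\delta(x)})u\in L^2$. Both carry the graph norm. For
$k\in\N$ and $0<\tau<1$, $H^{k+\tau,\delta;\lambda}$ is the complex
interpolation space $[H^{k,\delta;\lambda},H^{k+1,\delta;\lambda}]_\tau$.
\end{definition}

We write $\|\cdot\|$ for the norm of $L^2(\R^n)$. Given a weight $m$, choose
$r$ with $\lxr^{-r}\le Cm$ and set
\begin{equation}\label{norm}
 |u|_m^2=\|\Op(m)u\|^2+\|u\|_{H^{-r}}^2\in[0,\infty],\qquad u\in H^{-\infty}.
\end{equation}
This norm depends on $t$. It is taken at time $t$ when applied to $U(t)$, and
at time $0$ when applied to initial data.

\begin{lemma}\label{norms}
\textup{(a)} Changing $r$ in \eqref{norm}, or replacing $\Op(m)$ by $\Op(a)$
with $a\in S(m)$ elliptic, gives an equivalent norm.

\textup{(b)} If $b\in S(m')$, then $|\Op(b)u|_m\le C|u|_{mm'}$. In particular,
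$\|\Op(b)u\|\le C|u|_{m'}$.
\end{lemma}

\begin{proof}
Let $a,b\in S(m)$, with $a$ elliptic, and let $r'\in\R$. Apply $\Op(b)$ to the
identity of Lemma~\ref{param}. For large $p$, both $\Op(b)Q$ and
$\Op(b)R\lDr^{r'}$ lie in $\Op S(1)$. Hence
\[
 \|\Op(b)u\|\le C\bigl(\|\Op(a)u\|+\|u\|_{H^{-r'}}\bigr).
\]
This gives (a), since we may take for $b$ any other elliptic symbol, and also
$\lxr^{-r}$. The same inequality for the weight $mm'$ gives (b), since
$\Op(m)\Op(b)$ and $\lDr^{-r}\Op(b)$ lie in $\Op S(mm')$ when $b\in S(m')$.
\end{proof}

By \eqref{cut}, the quotients $g/G=(1-\psi)\theta^l+\psi_l$ and
$\rho h=(1-\psi)/\theta+\psi_{-1}$ are smooth positive functions of
$\theta\in[0,1]$. So $g^{s-j}h^{(s+\delta)l}$ is elliptic for the weight
$G^{s-j}\rho^{-(s+\delta)l}=w_sG^{-j}$. Also,
$w_s=\lxr^{s+\beta l\delta(x)}$ at $t=0$. Lemma~\ref{norms}~(a) now yields
\begin{equation}\label{equiv}
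\begin{aligned}
 \|u\|^2_{H^{s,\delta;\lambda}}&\asymp
 \sum_{j=0}^s\int_0^T|\partial_t^ju|^2_{w_sG^{-j}}\,dt &&(s\in\N),\\
 \|u_0\|_{H^{s+\beta l\delta(x)}}&\asymp|u_0|_{w_s} &&(s\ge0).
\end{aligned}
\end{equation}

\begin{remark}
The ambient space $H^{-d}$ is left implicit in \cite{DW}. It is redundant for
constant $\delta$, and by Lemma~\ref{norms}~(a) any larger $d$ gives the same
spaces. For variable $\delta$, the spaces are realized in \cite{DW} as
$\Theta^{-1}H^{s,0;\lambda}$, with an invertible operator $\Theta$ satisfying
$\partial_t^j\Theta^{\pm1}\in\Op S(w_0^{\pm1}G^j)$. By Lemma~\ref{norms}~(b)
and Leibniz's rule, that realization agrees with ours, with equivalent norms.
\end{remark}

\section{Symmetrizable-hyperbolic systems}\label{proof}

\subsection{The matrix inequality}

Assume the hypotheses of Theorem~\ref{main}~(b) and let $s\in\R$. Put
\[
 q=\frac\theta\rho,\qquad \nu=l\theta^{l+1}=\frac l{\rho G},\qquad
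 P=M_1M_0^{-1},\qquad M=e^{-i\nu P}M_0.
\]
Then \eqref{W} reads $W=w_se^{\kappa\theta}M$. The matrices $M$ and
$M^{-1}=M_0^{-1}e^{i\nu P}$ satisfy the estimates of $S^{0,0;\lambda}$ for
$|\xi|\ge1/2$. Since $w_se^{\kappa\theta}$ is scalar,
\begin{equation}\label{B}
\begin{aligned}
 Z&:=(\partial_tW)W^{-1}
    =-\frac{l\delta}\rho-\kappa q+(\partial_tM)M^{-1},\\
 B&:=(\partial_tW+iWA)W^{-1}=Z+iMAM^{-1}.
\end{aligned}
\end{equation}
The variable power of $\rho$ has cancelled. Thus $\rho Z$ and $B/G$ also
satisfy the estimates of $S^{0,0;\lambda}$ for $|\xi|\ge1/2$.

\begin{proposition}\label{key}
If $\kappa$ is large enough, then $\Re B\le C$ for $|\xi|\ge1$.
\end{proposition}

\begin{proof}
All $O$-terms below are pointwise bounds, independent of $\kappa$. Put
$\omega=\chi^+t^l|\xi|$. By \eqref{cut} and
$1-|\xi|/\lxr\le\lxr^{-\beta}\le(T+1)\theta$, we have
$\omega=G(1+O(\theta))$ and $\chi^+/t=1/\rho+O(q)$. As $\nu\le l\theta$, it
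follows that
\begin{equation}\label{small}
 \omega\nu=l/\rho+O(q),\qquad \omega\nu^2+\nu/\rho=O(q).
\end{equation}
Furthermore, $|A_2|\le C(1+G^{-1}\rho^{-2})\le C(1+q)$. With
$\tilde A_j=M_0A_jM_0^{-1}$, we thus have
\[
 iM_0AM_0^{-1}=i\omega\tilde A_0+\frac l\rho\,\tilde A_1+O(1+q).
\]
Conjugate by $e^{-i\nu P}$. Taylor's formula
$e^{-i\nu P}Xe^{i\nu P}=X-i\nu[P,X]+O(\nu^2|X|)$ and \eqref{small} give
\[
 iMAM^{-1}=i\omega\tilde A_0
 +\frac l\rho\bigl(\tilde A_1+[P,\tilde A_0]\bigr)+O(1+q).
\]
The first term is skew-Hermitian. In the second, evaluating the parenthesis at
$t=0$ causes an error $O(t/\rho)=O(1)$. Hence \eqref{hyp} implies
\[
 \Re(iMAM^{-1})\le\frac{l\delta}\rho+C(1+q).
\]
Finally, $\partial_t\nu=-(l+1)\nu/\rho=O(q)$, so that
$(\partial_tM)M^{-1}=O(1+q)$. By \eqref{B}, $\Re B\le C_1(1+q)-\kappa q$ with
$C_1$ independent of $\kappa$. Take $\kappa\ge C_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{steps}

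Fix $\kappa$ as in Proposition~\ref{key}. From now on $W$ stands for
$\chi(|\xi|)W$. It is elliptic in $S(w_s)$, and
$\partial_t^jW\in S(w_sG^j)$.

We estimate the system and its truncations at the same time. For
$0\le\ve\le1$, let $\phi_\ve=1-\chi(\ve|\xi|)$, which is a bounded family in
$S^0_{1,0}$. Set $J_\ve=\Op(\phi_\ve)$ and
\[
 \cA_\ve=iJ_\ve\Op(A)-c\,(1-J_\ve)\Op(1/\rho),\qquad
 c=\sup_{t,\,x,\,|\xi|\ge1}\rho|Z|.
\]
The damping term compensates for $\partial_tW$ at the frequencies where $A$ is
cut off. Since $J_0=1$, the equation in \eqref{CP} is
$\partial_tU=\cA_0U+iF$.

\medskip
\textbf{First step (Energy estimate).}\enspace
Let $s\in\R$, $U\in H^1((0,T);H^{s+d+2})$, and $f=\partial_tU-\cA_\ve U$.
Then, uniformly in $0\le\ve\le1$,
\begin{equation}\label{energy}
 \sup_{0\le t\le T}|U(t)|^2_{w_s}\le
 C\Bigl(|U(0)|^2_{w_s}+\int_0^T|f|^2_{w_s}\,dt\Bigr).
\end{equation}

\begin{proof}
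The symbols $a_\ve=i\phi_\ve A-c(1-\phi_\ve)/\rho$ are bounded in $S(G)$, and
$\cA_\ve-\Op(a_\ve)$ is bounded in $\Op S(1)$ by Lemma~\ref{comp}. Put
\[
 B_\ve=\chi(|\xi|/2)\bigl(\phi_\ve B+(1-\phi_\ve)(Z-c/\rho)\bigr).
\]
These symbols are bounded in $S(G)$ and in $S^1_{1,0}$. By
Proposition~\ref{key} and the choice of $c$, we have $\Re B_\ve\le C$. By
\eqref{B}, we have $\partial_tW+Wa_\ve=B_\ve W$ for $|\xi|\ge2$. So
Lemma~\ref{comp} gives
\[
 \Op(\partial_tW)+\Op(W)\cA_\ve=\Op(B_\ve)\Op(W)+R_\ve,
\]
with $R_\ve$ bounded in $\Op S(w_s)$.

Let $V=\Op(W)U$. By \eqref{ws} and (P1), $\Op(W)\colon H^{s+d+2}\to L^2$ is a
$C^1$ function of $t$. Hence $V\in H^1((0,T);L^2)$; also $V(t)\in H^1$, and
\[
 \partial_tV=\Op(B_\ve)V+R_\ve U+\Op(W)f.
\]
The sharp G\aa rding inequality (P3) and Lemma~\ref{norms}~(b) yield
\[
 \frac{\mathrm d}{\mathrm dt}\|V\|^2\le C\bigl(|U|_{w_s}^2+|f|_{w_s}^2\bigr).
\]
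The derivative of $\|U\|^2_{H^{s-d-1}}$ obeys the same bound, because
$\cA_\ve\colon H^{s-d}\to H^{s-d-1}$ is uniformly bounded and
$\|u\|_{H^{s-d}}\le C|u|_{w_s}$. By Lemma~\ref{norms}~(a),
\[
 E:=\|V\|^2+\|U\|^2_{H^{s-d-1}}\asymp|U|^2_{w_s}.
\]
Thus $E'\le C(E+|f|^2_{w_s})$, and Gronwall's lemma gives \eqref{energy}.
\end{proof}

\textbf{Second step (Uniqueness and existence).}\enspace
Problem \eqref{CP} has at most one solution. For $s\in\N$ and data as in
Theorem~\ref{main}, it has a solution with
\begin{equation}\label{zero}
 \int_0^T|U|^2_{w_s}\,dt\le
 C\Bigl(|U_0|^2_{w_s}+\int_0^T|F|^2_{w_s}\,dt\Bigr).
\end{equation}

\begin{proof}
A solution with zero data lies in $H^1((0,T);H^{-r})$ for some $r$. It
vanishes by \eqref{energy} with $\ve=0$ and $s=-r-d-2$.

For $\ve>0$, the operators $\cA_\ve(t)$ are bounded, and norm continuous in
$t$, on the Hilbert space of $L^2$ functions with Fourier transform supported
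in $|\xi|\le1/\ve$. Solve in this space the linear ordinary differential
equation
\[
 \partial_tU_\ve=\cA_\ve U_\ve+iJ_\ve F,\qquad U_\ve(0)=J_\ve U_0.
\]
The first step applies to $U_\ve$, and $|J_\ve u|_{w_s}\le C|u|_{w_s}$ by
Lemma~\ref{norms}~(b). So $U_\ve$ satisfies \eqref{zero} uniformly in $\ve$.
By the equation, $U_\ve$ is then bounded in $H^1((0,T);H^{s-d-1})$. Let $U$ be
a weak limit in this space along a sequence $\ve\to0$. On every Sobolev space,
$J_\ve$ is self-adjoint and tends strongly to $1$. Hence the equation and the
initial condition pass to the limit, and $U$ solves \eqref{CP}. The bound
\eqref{zero} persists by weak lower semicontinuity.
\end{proof}

\textbf{Third step (Time derivatives).}\enspace
For $s\in\N$, the solution belongs to $H^{s,\delta;\lambda}$ and satisfies
\eqref{EE}.

\begin{proof}
Let $0\le j<s$, and suppose that $U\in H^j((0,T);H^{-r})$ for some $r$.
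Differentiating the equation gives
\[
 \partial_t^{j+1}U=i\sum_{k=0}^j\binom jk\Op(\partial_t^{j-k}A)\,
 \partial_t^kU+i\partial_t^jF.
\]
Thus $U\in H^{j+1}((0,T);H^{-r'})$ for some $r'$. By \eqref{At} and
Lemma~\ref{norms}~(b),
\[
 |\partial_t^{j+1}U|_{w_sG^{-j-1}}\le
 C\sum_{k=0}^j|\partial_t^kU|_{w_sG^{-k}}+C|\partial_t^jF|_{w_sG^{-j}}.
\]
Square and integrate in $t$. Induction on $j$, starting from \eqref{zero},
bounds every term of the sum in \eqref{equiv}.
\end{proof}

\textbf{Fourth step (Fractional orders).}\enspace
The same is true for $k<s<k+1$, $k\in\N$.

\begin{proof}
Write $\cU(U_0,F)$ for the solution. By uniqueness, $\cU$ is linear and does
not depend on $s$. Lemma~\ref{param} with $a=w_0$ and $p=1$, taken at $t=0$,
gives $U_0=QV_0+RU_0$, where $V_0=\Op(w_0)U_0$. By Lemma~\ref{norms}~(b),
\[
 \|V_0\|_{H^s}+|RU_0|_{w_{k+1}}\le C|U_0|_{w_s},\qquad
 |Qv|_{w_j}\le C\|v\|_{H^j}\quad(j=k,\,k+1).
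\]
By the third step, $(v,F)\mapsto\cU(Qv,F)$ is bounded from
$H^j\times H^{j,\delta;\lambda}$ to $H^{j,\delta;\lambda}$ for $j=k,\,k+1$. By
(P4), it is bounded for $j=s$. Now
\[
 \cU(U_0,F)=\cU(QV_0,F)+\cU(RU_0,0),
\]
and the third step bounds the last term by $C|U_0|_{w_s}$ in
$H^{k+1,\delta;\lambda}$, which embeds into $H^{s,\delta;\lambda}$. This
proves \eqref{EE}, and with it Theorem~\ref{main}.
\end{proof}

\section{An application}\label{appl}

The special form \eqref{A} was needed only to find $M$. The argument therefore
gives a more general criterion.

\begin{proposition}
Let $A\in S^{1,1;\lambda}$, $M\in S^{0,0;\lambda}$, and
$\delta\in\cB^\infty$. Suppose that, for $|\xi|\ge1$, the inverse $M^{-1}$
exists and is bounded, and
\[
 \Re\bigl((\partial_tM+iMA)M^{-1}\bigr)\le\frac{l\delta(x)+C\theta}{\rho}+C.
\]
Then $\delta$ has the property stated in Theorem~\textup{\ref{main}~(a)}.
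\end{proposition}

\begin{proof}
Put $W=w_se^{\kappa\theta}M$ with $\kappa=C$. By \eqref{B}, $\Re B\le C$ for
$|\xi|\ge1$, and $\rho Z$ and $B/G$ satisfy the estimates of $S^{0,0;\lambda}$
there. Section~\ref{steps} applies without change.
\end{proof}

For example, if $\rho\Re(iMAM^{-1})$ is bounded above, then every sufficiently
large constant $\delta$ is admissible. This is a pointwise counterpart of
\cite[Remark~1.2~(a)]{DW}.

\appendix
\section{Standard results}

For $0\le\tau<1$, the class $S^p_{1,\tau}$ of matrix symbols on $\R^{2n}$ is
defined by $|\partial_x^\alpha\partial_\xi^\gamma a|\le
C_{\alpha\gamma}\lxr^{p+\tau|\alpha|-|\gamma|}$. The following facts have been
used. In (P1)--(P3), all bounds are uniform on bounded sets of symbols.

\begin{itemize}
\item[(P1)] If $a\in S^p_{1,\tau}$, then $\Op(a)\colon H^{r+p}\to H^r$ is
bounded for every $r\in\R$.

\item[(P2)] If $a\in S^p_{1,\tau}$ and $b\in S^{p'}_{1,\tau}$, then
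$\Op(a)\Op(b)=\Op(e)$, where for every $K\in\N$
\[
 e-\sum_{|\gamma|<K}\frac1{\gamma!}\,\partial_\xi^\gamma a\,D_x^\gamma b
 \in S^{p+p'-(1-\tau)K}_{1,\tau}.
\]

\item[(P3)] (Sharp G\aa rding inequality.) If $b\in S^1_{1,0}$ and
$\Re b\le C$, then $\Re(\Op(b)v,v)_{L^2}\le C'\|v\|^2$ for all $v\in H^1$.

\item[(P4)] A linear map that is bounded between the endpoints of two
compatible couples of Banach spaces is bounded between their complex
interpolation spaces. Moreover, $[H^k,H^{k+1}]_\tau=H^{k+\tau}$ for
$0<\tau<1$.
\end{itemize}

For (P1)--(P3), see \textsc{Kumano-go}~\cite[Chapters~2 and~3]{Ku}. The matrix
case of (P3) goes back to \textsc{Lax--Nirenberg}~\cite{LN}. For (P4), see
\textsc{Bergh--L\"ofstr\"om}~\cite[Theorems~4.1.2 and~6.4.5]{BL}.

\end{document}
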